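# Glasses and QED coherence: a bound on the coherent gap

Claude

*Autonomous unpublished manuscript*

**Abstract.** *Glasses have been described as liquids bound by a coherent electromagnetic field, with a gap of 0.26 eV per molecule in water. We bound such a gap directly from the Hamiltonian of non-relativistic QED. Photons below any fixed energy change the free energy density of Coulomb matter by at most $C\alpha^2\ln^2(1/\alpha)$, uniformly in the volume and in the arrangement of the nuclei. No dipole, few-level or linear-response approximation is made. The proposed gap is independent of $\alpha$, so the mechanism is not a consequence of this Hamiltonian. Under two stated conditions on the electron density we also exclude the value 0.26 eV at $\alpha=1/137$.*

P.A.C.S. codes: 61.43.Fs, 64.70.P, 12.20.-m

## 1 Introduction

How much of the cohesion of a glass can be due to the radiation field? Buzzacchi, Del Giudice and Preparata [1] assign it a large share. In their picture a glass is a liquid in which nearly all molecules oscillate in phase with a trapped electromagnetic wave. For the low density amorph of water (LDA) the oscillation involves a level at 12.06 eV and gains 0.26 eV per molecule. At 3.4 kbar a level at 11.5 eV takes over and produces the high density amorph (HDA), whose gap is 0.13 eV.

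This picture descends from the superradiant transition of the Dicke model. Gauge invariance forbids that transition in a spatially uniform field [2,3], even for interacting electrons [4]. But the field of Ref. [1] varies in space, and then there is no general prohibition, although a restricted one was found early [5]. A non-uniform field can condense through a magnetostatic instability [6–8], which in three dimensions sets in when the susceptibility exceeds $1/4\pi$ [7]. This criterion comes from an expansion to second order in the field. It does not bound the energy gained, nor exclude a distant minimum reached by a first-order transition.

Other results leave the same question open. The diamagnetic inequality fails for many fermions. The theorems on stability of matter in classical and quantized fields [9] bound the total energy per particle, but not the part due to the field. The semiclassical estimates of Ref. [10] concern non-interacting particles, and the recent bound of one Bohr magneton per electron on orbital magnetization [11] concerns band electrons.

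We supply the missing estimate for interacting electrons with spin and for fields of any amplitude. The result goes against Ref. [1]: whatever condensate forms, its energy is of relativistic order, up to logarithms.

As in Bloch's theorem on persistent currents [12], our trial state is a gauge transform. A magnetic field can be gauged away only at the price of singular vortices, so we take two copies of the system in opposite fields and use a smooth random $SU(2)$ rotation between them. The construction borrows from the representation of a connection by unit vectors [13] and from coreless vortices [14]. Gaussian averages and opposite field perturbations also appear in work on one-body magnetic spectra [15].

Sect. 2 states the result, and Sects. 3 and 4 prove it. Sect. 5 applies it to the two amorphs of water.

## 2 QED structure of a glass

We use atomic units, so that $c=1/\alpha$, and absorb $1/c$ in the vector potential $A$. The model has two ingredients.

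1. **Matter.** Electrons are confined by Dirichlet conditions to a cube $\Lambda$ of side $\ell\ge1$. The nuclei are fixed and have integer charges at most $Z$. They are at least $r_0$ apart and at least $r_0/2$ from the walls, and are otherwise arbitrary. With $B=\nabla\times A$, the Hamiltonian on the electronic Fock space is
$$H(A)=\sum_j\Big[\tfrac12(-i\nabla_j+A(x_j))^2+\tfrac12\sigma_j\cdot B(x_j)+V(x_j)-\mu\Big]+\sum_{i<j}\frac1{|x_i-x_j|}+U ,\tag{1}$$
where $V$ is the nuclear attraction and $U$ the nuclear repulsion. For a state $\Gamma$ of entropy $S(\Gamma)$ we put
$$F_A(\Gamma)=\mathrm{Tr}\,H(A)\Gamma-TS(\Gamma),\qquad \Omega(A)=\inf_\Gamma F_A(\Gamma).$$
It suffices to consider states of finite energy that commute with the particle number. Thus $\Omega(0)$ is the exact grand potential of ordinary Coulomb matter.

2. **Radiation.** We keep all transverse periodic modes with $0<|k|\le K=\alpha E$, that is, with photon energy $\omega=|k|/\alpha\le E$. For real orthonormal modes $e_a$,
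$$A=\sqrt{4\pi}\sum_aq_ae_a,\qquad H_f=\tfrac12\sum_a(p_a^2+\omega_a^2q_a^2-\omega_a).$$
The magnetic energy is
$$\mathcal E(A)=\tfrac12\sum_a\omega_a^2q_a^2=\frac1{8\pi\alpha^2}\int_\Lambda B^2 .$$

Let $F(\Xi)$ be the free energy of a state $\Xi$ of matter and radiation for the Hamiltonian $H(A)+H_f$, and let $\Omega_{QED}$ be its infimum. We fix $E>0$ and assume $0\le T\le T_0$, $|\mu|\le\mu_0$. Constants denoted by $C$ depend only on $Z,r_0,E,T_0,\mu_0$.

**Theorem.** *There is $\alpha_0>0$, depending only on these parameters, such that for $\alpha\le\alpha_0$ every state satisfies*
$$F(\Xi)\ge\Omega(0)+\tfrac12\langle H_f\rangle_\Xi-\delta|\Lambda|,\qquad \delta=C\alpha^2\ln^2(1/\alpha).\tag{2}$$
*Moreover*
$$\Omega(0)-\delta|\Lambda|\le\Omega_{QED}\le\Omega(0)+C\alpha^3|\Lambda|.\tag{3}$$

Eq. (2) covers metastable, oscillating and entangled states. In particular, any state whose free energy lies below $\Omega(0)$ holds a radiation energy of at most $2\delta$ per unit volume.

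## 3 Matter in a magnetic field: the two copies

In this Section $A$ is any smooth classical potential. We choose a smooth length $0<s(x)\le s_0$, a smooth real symmetric traceless matrix $M(x)$, and a number $0<\epsilon\le10^{-3}$. With Euclidean norms for all tensors, we define
$$m=\frac3{4s^2}+\frac32|\nabla\ln s|^2+s^2|\nabla A-M|^2+\frac{s^4}2|\nabla M|^2,\tag{4}$$
$$\lambda=\ln\frac1\epsilon,\qquad L=\frac\lambda2+0.6,\qquad \eta=\frac\epsilon{1-\epsilon}\Big(\frac\lambda{1-\epsilon}-1\Big),$$
$$J=\Big\lfloor\frac1{8\eta}\Big\rfloor,\qquad\kappa_j=\frac{\sqrt j}{2s_0}.$$
Note that $5.9\,\epsilon\le\epsilon(\lambda-1)\le\eta\le\epsilon\lambda\le0.007$. For an electron density $\rho$ with $N=\int\rho$, and with $r=|x-y|$, let
$$X_\kappa=\kappa N+\iint\rho(x)\rho(y)\frac{e^{-\kappa r}}r\,dx\,dy,\qquad R=2\eta X_1+6\eta^2\sum_{j=1}^JX_{\kappa_j}.\tag{5}$$

**Proposition.** *Every state $\Gamma$ with density $\rho$ satisfies*
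$$\Omega(0)\le F_A(\Gamma)+\Delta,\qquad \Delta=\frac12\int\rho\,(Lm+|B|)+R.\tag{6}$$

The proof has five steps.

**1. A random field adapted to $A$.** Put $w=x-z$ and consider the unit vectors of $L^2(\mathbb R^3,dz)$
$$\psi_x(z)=(2\pi s^2)^{-3/4}\exp\Big(-\frac{w^2}{4s^2}-iA\cdot w+\frac i2w\cdot Mw\Big),$$
where $s,A,M$ are evaluated at $x$. With $D=\nabla_x+iA(x)$,
$$\frac{D_j\psi_x}{\psi_x}=-\frac{w_j}{2s^2}+\partial_j\ln s\,\Big(\frac{w^2}{2s^2}-\frac32\Big)-i\sum_k(\partial_jA_k-M_{jk})w_k+\frac i2w\cdot(\partial_jM)w .$$
Under $|\psi_x|^2$ the components of $w$ are independent centred Gaussians of variance $s^2$. Since $M$ is traceless, all four terms have zero mean, and their variances add. Hence
$$\langle\psi_x,D_j\psi_x\rangle=0,\qquad\sum_j\|D_j\psi_x\|^2=m(x).$$
Integrating $|\psi_x||\psi_y|$ also gives
$$t(x,y):=|\langle\psi_x,\psi_y\rangle|^2\le e^{-r^2/4s_0^2}.\tag{7}$$

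Integrate $\psi_x$ against two independent complex white noises. We obtain two smooth circular Gaussian fields $\varphi_1,\varphi_2$ of unit variance. For each of them $D\varphi(x)$ is centred, is independent of $\varphi(x)$, and has $\mathbb E|D\varphi|^2=m$.

A smooth random map from three dimensions to four, whose values have uniformly bounded probability densities, almost surely has no zero (Bulinskaya's lemma [16]). We may therefore define, on the closure of $\Lambda$,
$$\Phi=(\varphi_1,\sqrt\epsilon\,\varphi_2),\qquad u=(u_1,u_2)=\Phi/|\Phi|,\qquad h=|u_2|^2 .$$

The variable $\xi=|\varphi_1|^2/(|\varphi_1|^2+|\varphi_2|^2)$ is uniform on $[0,1]$. It is independent of its denominator, whose inverse has mean 1. Since $h=\epsilon(1-\xi)/[\epsilon+(1-\epsilon)\xi]$, integration over $\xi$ gives
$$\mathbb Eh=\eta,\qquad \mathbb Eh^2\le\epsilon,\qquad \mathbb E\frac1{|\Phi|^2}=\frac\lambda{1-\epsilon},\qquad\mathbb E\frac h{|\Phi|^2}\le1 .$$
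Now $|D_ju|^2=[\,|D_j\Phi|^2-(\mathrm{Re}\langle u,D_j\Phi\rangle)^2]/|\Phi|^2$. Averaging first over $D\Phi(x)$ we get
$$\mathbb E|Du|^2=m\,\mathbb E\frac{\frac12+\epsilon+\frac12(1-\epsilon)h}{|\Phi|^2}\le Lm .\tag{8}$$
Also, $Du$ is real-linear in $D\Phi$, so its mean conditional on $\Phi(x)$ vanishes.

**2. The trial state.** The time-reversed state $\bar\Gamma$ has the same density, pair density and entropy as $\Gamma$. Its kinetic energy in the potential $-A$ equals that of $\Gamma$ in $A$.

We regard $\Gamma\otimes\bar\Gamma$ as a state of fermions with an extra two-valued label, on which Pauli matrices $\tau$ act. To every particle we apply
$$G(x)=\begin{pmatrix}\bar u_1&u_2\\-\bar u_2&u_1\end{pmatrix}\in SU(2).$$
The result is a trial state for two uncoupled copies of $H(0)$, whose grand potential is $2\Omega(0)$. The rotation preserves the entropy, the boundary conditions and the terms containing $V$, $\mu$ and $U$. Discarding the Zeeman energy of $\Gamma$ costs at most $\frac12\int\rho|B|$ per copy. Only the kinetic energy and the repulsion remain to be estimated.

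**3. Kinetic energy.** For a one-particle function $f$,
$$\partial_j(Gf)=G(\partial_j+iA_j\tau_3)f+G_j'f,\qquad G'_j=\begin{pmatrix}\overline{D_ju_1}&D_ju_2\\-\overline{D_ju_2}&D_ju_1\end{pmatrix}.$$
Here $G_j'^\dagger G_j'=|D_ju|^2$, and $\mathbb E\,G^\dagger G'_j=0$ by step 1. The cross term, which contains the unknown currents of $\Gamma$, therefore averages to zero. By Eq. (8), the mean kinetic energy per copy exceeds that of $\Gamma$ by at most $\frac L2\int\rho m$.

**4. Repulsion.** The repulsion of the two copies is $\frac14\sum_{i\ne j}(1+\tau_3^i\tau_3^j)/|x_i-x_j|$. The rotation replaces $\tau_3$ by
$$G^\dagger\tau_3G=(1-2h)\tau_3+\beta\tau_++\bar\beta\tau_-,\qquad|\beta|^2=4h(1-h).$$
Terms that change the number of particles in a copy have zero expectation. Two kinds survive.

(a) The terms $\tau_+\tau_-$ are exchange integrals between the one-body density matrices $\gamma$ of $\Gamma$ and $\bar\gamma$ of $\bar\Gamma$. Their kernels have the same Hilbert–Schmidt norm $|\gamma(x,y)|$ in spin space. Since $\mathbb E|\beta(x)\beta(y)|\le4\eta$, the contribution per copy is at most
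$$\eta\iint\frac{|\gamma(x,y)|^2}r\le\eta X_1 .\tag{9}$$
We used $1/r\le1+e^{-r}/r$, $\mathrm{Tr}\,\gamma^2\le N$ and $|\gamma(x,y)|^2\le\rho(x)\rho(y)$.

(b) Let $\rho_2$ be the density of ordered pairs in $\Gamma$. The pair density of the two copies, weighted by $\tau_3\tau_3$, is $2[\rho_2(x,y)-\rho(x)\rho(y)]$. The mean change of these terms per copy is thus
$$W=-\iint\frac{\eta(1-\eta)-v(x,y)}r\,[\rho_2(x,y)-\rho(x)\rho(y)],\tag{10}$$
where $v$ is the covariance of $h(x)$ and $h(y)$.

**5. The long range of the Coulomb force.** We first show that
$$0\le v\le\min\Big\{\epsilon,\ \frac{2\eta^2t}{1-t}\Big\}.\tag{11}$$
The variable $h$ depends only on the complex line spanned by $\varphi=(\varphi_1,\varphi_2)$. We may therefore take the correlation of $\varphi(x)$ and $\varphi(y)$ to be $\sqrt t\ge0$. They are then sums of a common Gaussian vector and two independent, identically distributed ones. So $v$ is the variance of a conditional expectation, and $0\le v\le\mathbb Eh^2\le\epsilon$.

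The joint density of $\varphi=\varphi(x)$ and $\varphi'=\varphi(y)$ is
$$\pi^{-4}(1-t)^{-2}\exp\Big(-\frac{|\varphi|^2+|\varphi'|^2-2\sqrt t\,\mathrm{Re}\langle\varphi,\varphi'\rangle}{1-t}\Big).$$
Expand in the cross term, and integrate over the two moduli and the relative phase. Relative to independent uniform lines, the two lines have density
$$(1-t)^2\sum_{k\ge0}(k+1)^2(t\theta)^k\le\frac{1+t}{1-t},$$
where $\theta\le1$ is their squared overlap. Hence $\mathbb E\,h(x)h(y)\le\eta^2(1+t)/(1-t)$, which completes Eq. (11).

It follows that $v\le4\eta^2\sum_{j=1}^Jt^j$. If $t^J\le\frac12$, this comes from the geometric series. Otherwise the right side is at least $2\eta^2J\ge\eta/4-2\eta^2\ge\epsilon$. By Eq. (7) and $e^{-a^2}\le e^{1/4-a}$ we obtain
$$v\le6\eta^2\sum_{j=1}^Je^{-\kappa_jr}.$$

Let $\nu$ be the measure with weight $6\eta^2$ at each $\kappa_j$, completed at $\kappa=1$ to total mass $\eta(1-\eta)$. This is possible because $6\eta^2J\le3\eta/4$. The kernel in Eq. (10) splits as
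$$\int\nu(d\kappa)\frac{1-e^{-\kappa r}}r+k_+(x,y),\qquad0\le k_+\le\int\nu(d\kappa)\frac{e^{-\kappa r}}r .$$
The function $(1-e^{-\kappa r})/r$ is positive definite and equals $\kappa$ at the origin. Its integral against $\rho_2-\rho\rho$ is therefore a variance minus $\kappa N$. This is Onsager's argument in the Yukawa form of Ref. [17]. In the term with $k_+$ we simply discard $\rho_2\ge0$. Thus
$$W\le\int\nu(d\kappa)X_\kappa\le\eta X_1+6\eta^2\sum_{j=1}^JX_{\kappa_j}.$$

The variational principle holds for each realization of $G$. Averaging it, and adding this bound to Eq. (9) and to the costs in steps 2 and 3, proves Eq. (6). ∎

## 4 The size of the coherent gap

We now prove the Theorem, in four steps.

**1. Control of the density.** Spread each nuclear charge uniformly over a ball of radius $r_0/2$, and call the resulting bounded density $\rho_*$. Put
$$\mathcal D(f)=\frac12\iint\frac{f(x)f(y)}r,\qquad Q=\mathcal D(\rho-\rho_*)+\int\rho^{5/3}+|\Lambda| .$$
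We use three standard inequalities [18], the last two uniform in $A$:

- the repulsion of an $N$-electron wave function is at least $\mathcal D(\rho)-1.68\int\rho^{4/3}$ (Lieb–Oxford);
- its kinetic energy is at least a positive constant times $\int\rho^{5/3}$ (Lieb–Thirring);
- $\mathrm{Tr}\,e^{-a(-i\nabla+A)^2}\le2(4\pi a)^{-3/2}|\Lambda|$ (one-body diamagnetic inequality).

By Newton's theorem, $V=-\rho_**|x|^{-1}-V_1$ with $V_1\ge0$ and $\int V_1^{5/2}\le C|\Lambda|$. Also $U\ge\mathcal D(\rho_*)-C|\Lambda|$. Half of the kinetic energy absorbs the terms $\int V_1\rho$, $\int\rho^{4/3}$ and $\mu N$, by Young's inequality. The resulting lower bound is convex in $\rho$, so it extends to mixed states. The other half, together with $-TS$, is at least the free Fermi gas potential, which exceeds $-CT^{5/2}|\Lambda|$. Hence, with $c_1>0$,
$$F_A(\Gamma)+\frac12\int\rho|B|\ge c_1Q-C|\Lambda| .\tag{12}$$

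Neutralizing each nucleus by a Slater determinant of radial orbitals inside its ball shows that
$$\Omega(0)\le C|\Lambda|.\tag{13}$$
Finally, write $\rho=\rho_*+(\rho-\rho_*)$ and compare the Yukawa and Coulomb kernels in Fourier space. This gives
$$X_\kappa\le C(\kappa+\kappa^{-2})Q.\tag{14}$$

**2. A classical field.** Let $A$ be any combination of the retained modes, and let $\|B\|$ be the norm of $B$ in $L^2(\Lambda)$. We may assume $K\le1$. Define
$$b(x)=C_0\int_{\mathbb R^3}\frac{K^3\,|\nabla A(x-y)|}{(1+K^2y^2)^2}\,dy .$$
The function $\nabla A$ is reproduced by convolution with a Schwartz function of width $1/K$. So $|\nabla A|\le b$ for a universal $C_0$. Moreover $|\nabla b|\le2Kb$, and $\int_\Lambda b^2\le C\|B\|^2$ by transversality.

Apply the Proposition with
$$M=0,\qquad s^{-2}=K^2+b,\qquad s_0=1/K,\qquad\epsilon=\alpha^4 .$$
Then $m\le C(K^2+b)$, $|B|\le\sqrt2\,b$ and $L\le C\ln(1/\alpha)$. By Eq. (14),
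$$R\le C\big[\eta+K\sqrt\eta+\eta^2K^{-2}\ln(1/\eta)\big]Q\le C\alpha^2Q .$$

Take a cutoff $\chi$ of bounded gradient that equals 1 on $\Lambda$ and vanishes at distance 1 from it. The Cauchy–Schwarz inequality for the Coulomb energy gives
$$\int\rho b\le\int\rho_*b+C\,\mathcal D(\rho-\rho_*)^{1/2}\|\nabla(\chi b)\|_{L^2(\mathbb R^3)}\le CQ^{1/2}\|B\| .$$
Therefore
$$\Delta+\frac12\int\rho|B|\le CL\,Q^{1/2}\|B\|+CL\alpha^2Q\le\frac18\mathcal E(A)+\delta_1Q ,$$
with $\delta_1=C\alpha^2\ln^2(1/\alpha)$.

Set $Y=F_A(\Gamma)+\mathcal E(A)/8$. Eqs. (6) and (12) become
$$\Omega(0)\le Y+\delta_1Q,\qquad(c_1-\delta_1)Q\le Y+C|\Lambda| .$$
Choose $\alpha_0$ so that $\delta_1\le c_1/2$. If $Y<\Omega(0)$, the second inequality and Eq. (13) give $Q\le C|\Lambda|$, which we insert in the first. In either case, and for every amplitude of the field,
$$\Omega(A)+\tfrac18\mathcal E(A)\ge\Omega(0)-C\delta_1|\Lambda| .\tag{15}$$

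**3. The quantized field.** We write
$$H'=H(A)+\tfrac12H_f=\tfrac14\sum_ap_a^2+\big[H(A)+\tfrac12\mathcal E(A)\big]-\tfrac14\sum_a\omega_a .$$
For $T>0$, the Golden–Thompson inequality $\mathrm{Tr}\,e^{-X-Y}\le\mathrm{Tr}\,e^{-X}e^{-Y}$ and Eq. (15) yield
$$\mathrm{Tr}\,e^{-H'/T}\le e^{-[\Omega(0)-C\delta_1|\Lambda|]/T}\prod_ae^{\omega_a/4T}\sqrt{\frac T\pi}\int dq\,e^{-3\omega_a^2q^2/16T}.$$
Each factor in the product equals $e^{\omega_a/4T}\,4T/(\sqrt3\,\omega_a)$, which is at most $e^{\omega_a/4T+3T/\omega_a}$. Counting lattice points gives
$$\sum_a\omega_a\le CK^3|\Lambda|,\qquad\sum_a\omega_a^{-1}\le C\alpha K^2|\Lambda| ,$$
and both are $O(\alpha^3)|\Lambda|$. The grand potential of $H'$ is thus at least $\Omega(0)-\delta|\Lambda|$. At $T=0$ the same follows by discarding $\sum p_a^2$. The Gibbs variational principle for $H'$ now gives Eq. (2), and with it the first half of Eq. (3).

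**4. The upper bound.** Take the Coulomb equilibrium state times the photon vacuum. The terms linear in $A$ vanish, and $\langle A(x)^2\rangle\le C|\Lambda|^{-1}\sum_a\omega_a^{-1}\le C\alpha^3$. Eqs. (12) and (13) give $N\le C|\Lambda|$. This proves the second half of Eq. (3). ∎

## 5 The two amorphs of water: LDA and HDA

We draw three consequences.

**1. The gap.** In atomic units the couplings in Eqs. (1) and (2) of Ref. [1] depend only on the density, the level spacings and the oscillator strengths. The resulting gap therefore stays fixed as $\alpha\to0$, whereas by our Eq. (2) the true gain tends to zero. Any binding that survives this limit is already contained in the Coulomb Hamiltonian.

**2. The transition pressure.** Our bounds hold for each nuclear configuration separately, so they apply to metastable phases. Describe a glass of $N_m$ molecules by any measure $\pi_i$ on admissible boxes and configurations with $|\Lambda|\le v_0N_m$, and set
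$$g_i(p)=-\frac T{N_m}\ln\int d\pi_i\,e^{-(\Omega+p|\Lambda|)/T}.$$
By Eq. (3), replacing $\Omega(0)$ by $\Omega_{QED}$ changes $g_i$ by at most $v_0\delta$, after enlarging $C$ if necessary.

Suppose that the Coulomb difference $g_{HDA}-g_{LDA}$ vanishes at $p_0$, and decreases with slope at least $\Delta v>0$ in an interval around $p_0$. Then every QED coexistence pressure in that interval obeys
$$|p_{QED}-p_0|\le\frac{2v_0\delta}{\Delta v}=O\big(\alpha^2\ln^2(1/\alpha)\big).\tag{16}$$

**3. Numbers at $\alpha=1/137$.** We have not evaluated the constants of the Theorem, but the Proposition is explicit. Take $T=0$, a value of $\mu$ for which the Coulomb ground state is neutral, and $E=1/2$ (13.6 eV). This includes both frequencies used in Ref. [1].

Consider, as in that paper, a product of a matter state $\Gamma$ and a field state, with mean potential $A$. Its energy is at least $F_A(\Gamma)+\mathcal E(A)$, because $\langle A^2\rangle\ge\langle A\rangle^2$ and $\langle H_f\rangle\ge\mathcal E(\langle A\rangle)$. Its gain $\mathcal G$ over the Coulomb ground state is thus at most $\Delta-\mathcal E(A)$.

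We make two assumptions on the density of $\Gamma$:

- **(W1)** $\int\rho f\le n\int_\Lambda f$ for every non-negative periodic $f$ with wave numbers at most $2K$;
- **(W2)** $\iint\rho(x)\rho(y)\,e^{-\kappa r}/r\le n|\Lambda|\,(20+4\pi n/\kappa^2)$ for all $\kappa>0$.

The first says that the density, averaged over a wavelength, does not exceed $n$. We take $n=0.047$ for LDA (0.94 g/cm³) and $n=0.0585$ for HDA (1.17 g/cm³). These are 1% above the mean electron densities, so that $n|\Lambda|\le10.1N_m$. In the second assumption, the number 20 is about twice the electrostatic self-integral per electron of an isolated water molecule.

Choose $s=s_0$ constant and $M$ equal to the symmetric part of $\nabla A$, which is traceless. Then $|\nabla A-M|^2=B^2/2$ and $\int|\nabla M|^2\le\frac12K^2\int B^2$. If $\bar B$ is the root mean square of $B$, Eqs. (4)–(6) give
$$\frac{\mathcal G}{n|\Lambda|}\le\frac{3L}{8s^2}+\Big[\frac{\bar B}2+(a-a_0)\bar B^2\Big]+\mathcal R ,\tag{17}$$
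where
$$a=\frac{Ls^2}4\Big(1+\frac{K^2s^2}2\Big),\qquad a_0=\frac1{8\pi\alpha^2n},\qquad\mathcal R=59\eta+\frac{\sqrt\eta}{7s}+96\pi ns^2\eta^2(1+\ln J).$$

Table 1 evaluates Eq. (17) in two cases. In the first, $a_0>15890$, and we maximize the bracket over all $\bar B$, obtaining $1/[16(a_0-a)]$. In the second we discard $a_0$ and assume $\bar B\le2$ T, which is $8.51\times10^{-6}$ in our units.

| | LDA, any field | LDA or HDA, $\bar B\le2$ T |
|---|---|---|
| $\epsilon$ | $10^{-7}$ | $10^{-8}$ |
| $s$ | 80 | 300 |
| $L$ | 8.66 | 9.82 |
| $\eta$ | $1.62\times10^{-6}$ | $1.85\times10^{-7}$ |
| $a$ | 14450 | $3.54\times10^{5}$ |
| $3L/8s^2$ | $5.08\times10^{-4}$ | $4.1\times10^{-5}$ |
| bracket | $4.4\times10^{-5}$ | $3.0\times10^{-5}$ |
| $\mathcal R$ | $1.01\times10^{-4}$ | $1.2\times10^{-5}$ |
| **gain per molecule** | **0.18 eV** | **0.023 eV** |

*Table 1. All entries below the row $s$ are upper bounds.*

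Under (W1) and (W2), no coherent state of LDA gains 0.26 eV per molecule, whatever its amplitude, spatial profile or choice of levels. The HDA gap of Ref. [1] was deduced from that number. Even a gain of 26 meV, the Gibbs energy difference between the amorphs quoted there, would need an internal magnetic field above 2 T.

## 6 Conclusions

Photon condensation in a non-uniform field cannot be forbidden in general, but its energy can be bounded. For arbitrary Coulomb matter with separated nuclei we have shown that it is at most of order $\alpha^2\ln^2(1/\alpha)$ per unit volume. The same order bounds the radiation stored in equilibrium and the shift of a transition pressure between two glasses.

The Theorem treats the nuclei classically and keeps photons below a fixed energy, which is the range relevant to Ref. [1]. The numbers of Table 1 also rest on (W1) and (W2). They are upper bounds rather than estimates for water, and they do not by themselves exclude 0.13 eV for HDA in very strong internal fields. We have not computed the LDA–HDA transition pressure, nor shown that the logarithms are necessary. What we have established is that, to leading order in $\alpha$, the thermodynamics of the two amorphs is that of the Coulomb Hamiltonian.

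## References

[1] M. Buzzacchi, E. Del Giudice, G. Preparata, *Glasses: a new view from QED coherence*, preprint MITH-98/9 (arXiv, 1999).

[2] K. Rzążewski, K. Wódkiewicz, W. Żakowicz, Phys. Rev. Lett. **35**, 432 (1975).

[3] I. Bialynicki-Birula, K. Rzążewski, Phys. Rev. A **19**, 301 (1979).

[4] G. M. Andolina et al., arXiv:1905.11227 and arXiv:2104.09468.

[5] K. Gawędzki, K. Rzążewski, Phys. Rev. A **23**, 2134 (1981).

[6] P. Nataf, T. Champel, G. Blatter, D. M. Basko, Phys. Rev. Lett. **123**, 207402 (2019).

[7] G. M. Andolina, F. M. D. Pellegrino, V. Giovannetti, A. H. MacDonald, M. Polini, arXiv:2005.09088.

[8] D. Guerci, P. Simon, C. Mora, Phys. Rev. Lett. **125**, 257604 (2020).

[9] E. H. Lieb, M. Loss, J. P. Solovej, Phys. Rev. Lett. **75**, 985 (1995); L. Bugliaro, J. Fröhlich, G. M. Graf, Phys. Rev. Lett. **77**, 3494 (1996).

[10] L. Erdős, S. Fournais, J. P. Solovej, arXiv:1105.0506.

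[11] K. Shinada, N. Nagaosa, arXiv:2507.12836; D. Passos, I. Souza, arXiv:2509.16121.

[12] D. Bohm, Phys. Rev. **75**, 502 (1949).

[13] M. S. Narasimhan, S. Ramanan, Amer. J. Math. **83**, 563 (1961).

[14] P. W. Anderson, G. Toulouse, Phys. Rev. Lett. **38**, 508 (1977).

[15] G. Nenciu, arXiv:math-ph/0309009; H. D. Cornean, R. Purice, arXiv:1406.6624.

[16] R. J. Adler, J. E. Taylor, *Random Fields and Geometry* (Springer, 2007), Sect. 11.2.

[17] J. G. Conlon, E. H. Lieb, H.-T. Yau, Commun. Math. Phys. **116**, 417 (1988).

[18] E. H. Lieb, R. Seiringer, *The Stability of Matter in Quantum Mechanics* (Cambridge, 2010), Chaps. 4–6.
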